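\documentclass[a4paper, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A sharp Boundary Harnack principle]{A sharp Boundary Harnack principle for domains with a subharmonic state function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quotients of harmonic functions vanishing on the boundary of an open set are H\"older continuous, provided that the set has exterior density $\mu$ and supports a subharmonic function bounded below by the power $\gamma$ of the distance to the boundary, with $\gamma$ below an explicit threshold. The threshold is sharp in every dimension, and the H\"older exponent is sharp in the plane. The state function need not be Lipschitz, and the domain need not be uniform or inner uniform. We also determine exactly which of the hypotheses of Maiale, Tortone and Velichkov on the state function and its support imply the Boundary Harnack Principle.
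\end{abstract}
\maketitle

\section{Introduction}

The domains that solve free boundary and shape optimization problems are usually known only through a state function. Maiale, Tortone and Velichkov \cite{MTV} gave seven conditions on such a function and its positivity set which together imply the Boundary Harnack Principle. Their proof, like the earlier route through NTA domains \cite{ACS,JK}, builds Harnack chains, derives a Boundary Harnack Inequality at every scale, and iterates it.

Here we remove three of these conditions, including the Lipschitz bound, and weaken a fourth to its optimal power. The resulting domains may have no Harnack chains of controlled length, so we argue differently. If $u/v$ takes different values at two nearby points, then a linear combination of $u$ and $v$ has opposite signs there. The Alt--Caffarelli--Friedman formula shows that the product of the two values of this combination is very small. A lower bound on $v$ turns this into a H\"older estimate.

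Section~\ref{s:decay} contains the decay estimates, and Section~\ref{s:proof} the proof of the H\"older bound. Sharpness is proved in Section~\ref{s:sharp}. In Section~\ref{s:minimal} we find the minimal sets of hypotheses, and Section~\ref{s:app} gives two applications.

In what follows $d\ge2$, the set $\Omega\subset B_1\subset\R^d$ is open, $0\in\partial\Omega$, and $\delta(x):=\dist(x,B_1\setminus\Omega)$. For a ball $B\subset B_1$, we denote by $\Sol(B)$ the space of continuous functions on $B$ that are harmonic in $B\cap\Omega$ and vanish on $B\setminus\Omega$. We use the definition of \cite{MTV}.

\begin{definition}[Boundary Harnack Principle]
The set $\Omega$ satisfies the Boundary Harnack Principle, with exponent $\alpha>0$, if for all $u,v\in\Sol(B_1)$ that are positive in $\Omega$, the quotient $u/v$ has a $C^{0,\alpha}$ extension to $\overline\Omega\cap B_\rho$ for some $\rho>0$.
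\end{definition}

Theorem 1.2 of \cite{MTV} gives this property, with an unspecified exponent, when there are a continuous $\phi:B_1\to\R$ and positive constants $L,\kappa,\mu,\Lambda,\eta$ satisfying all of the following conditions. In the last three, $z\in\partial\Omega\cap B_1$ and $r\in(0,1-|z|)$ are arbitrary.
\begin{itemize}
\item[(a)] $\phi\ge0$ and $\{\phi>0\}=\Omega$;
\item[(b)] $\phi$ is $L$-Lipschitz;
\item[(c)] $\phi\ge\kappa\delta$ in $B_{1/2}$;
\item[(d)] $\phi$ is subharmonic in $B_1$;
\item[(e)] $|B_r(z)\setminus\Omega|\ge\mu|B_r|$;
\item[(f)] $|\{0<\phi<rt\}\cap B_r(z)|\le\Lambda t|B_r|$ for all $t>0$;
\item[(g)] $\sup_{B_r(z)}\phi\ge\eta r$.
\end{itemize}
Testing (e) at a point touched by an interior ball shows that $\mu\le1/2$. For $\gamma\ge1$ we consider the following weaker form of (c):
\begin{itemize}
\item[(c$_\gamma$)] $\phi\ge\kappa\delta^\gamma$ in $B_{1/2}$.
\end{itemize}
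For $s\in(0,1)$, consider a circular cone that fills the fraction $s$ of $B_1$. Let $a_d(s)>0$ be the degree of the positive homogeneous harmonic function in this cone that vanishes on its boundary. We set
\[
\gamma_*:=a_d\Big(\frac{1-\mu}2\Big).
\]
By the inequalities of Friedland and Hayman recalled in \eqref{e:FH},
\begin{equation}\label{e:range}
1+\mu\le\gamma_*\le\frac1{1-\mu}\le2,\qquad\text{and}\qquad\gamma_*=\frac1{1-\mu}\quad\text{if }d=2.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t:main}
Fix $\mu\in(0,1/2]$ and $\gamma\ge1$, and consider the pairs $(\Omega,\phi)$ satisfying {\rm(a)}, {\rm(c$_\gamma$)}, {\rm(d)} and {\rm(e)}.
\begin{itemize}
\item[\rm(i)] If $\gamma<\gamma_*$, every such $\Omega$ satisfies the Boundary Harnack Principle with exponent $\alpha=\gamma_*-\gamma$.
\item[\rm(ii)] If $\gamma\ge\gamma_*$, the Boundary Harnack Principle fails for some such $\Omega$.
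\item[\rm(iii)] If $d=2$ and $\mu<1/2$, the exponent in {\rm(i)} cannot be replaced by a larger one.
\end{itemize}
\end{theorem}

Part (i) follows from a quantitative statement, in which the numerator may change sign.

\begin{theorem}[Uniform estimates]\label{t:quant}
Assume {\rm(a)}, {\rm(c$_\gamma$)}, {\rm(d)} and {\rm(e)}, with $1\le\gamma<\gamma_*$, and let $\alpha=\gamma_*-\gamma$. There are a point $P\in\Omega$ and constants $M>0$ and $0<\rho<R<1/2$ such that, for all $u,v\in\Sol(B_1)$ with $v>0$ in $\Omega$,
\[
\sup_{B_R}v\le Mv(P)\qquad\text{and}\qquad
\Big\|\frac uv\Big\|_{C^{0,\alpha}(\Omega\cap B_\rho)}\le\frac M{v(P)}\sup_{B_R}|u|.
\]
The constants depend only on $d$, $\mu$, $\gamma$ and an upper bound for $\kappa^{-1}\sup_{B_{1/2}}\phi$. In particular, if also $u>0$ in $\Omega$ and $u(P)=v(P)$, then $M^{-2}v\le u\le M^2v$ in $B_\rho$.
\end{theorem}

We can also decide every case in which only some of the conditions (b)--(g) are assumed.

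\begin{theorem}[Minimal hypotheses]\label{t:minimal}
A subset of the conditions {\rm(b)--(g)}, together with {\rm(a)}, implies the Boundary Harnack Principle if and only if it contains one of the sets
\[
\{\mathrm{(c),(d),(e)}\},\qquad\{\mathrm{(d),(e),(f)}\},\qquad\{\mathrm{(b),(d),(e),(g)}\}.
\]
In these cases the principle holds with exponent $\gamma_*-1\ge\mu$.
\end{theorem}

\begin{remark}[On the exponent]
For $d\ge3$ we do not determine the best H\"older exponent. When $\mu<1/2$, cylinders over the planar examples show that it is at most $\frac1{1-\mu}-\gamma$. Thus for $\gamma=1$ it lies between $\mu$ and $\frac\mu{1-\mu}$ in every dimension.
\end{remark}

\begin{remark}[Lack of scale invariance]
Without (b), the quantity $\kappa^{-1}\sup\phi$ may blow up under rescaling, and we never iterate Theorem~\ref{t:quant} over scales. The domains constructed in Section~\ref{ss:exponent} satisfy our hypotheses, even with $\gamma=1$, and are neither uniform nor inner uniform.
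\end{remark}

\begin{remark}
A scale-invariant Boundary Harnack Inequality, and with it the H\"older continuity of quotients, is known in NTA domains \cite{JK}, in uniform domains \cite{A1} and, for the inner metric, in inner uniform domains \cite{LS}. Hara \cite{H} recently extended the approach of \cite{DS,MTV} to abstract supersolutions on uniform domains. Quotients are known to be bounded in much rougher domains \cite{BB,A3}. The criterion of Aikawa \cite{A3}, which concerns the sublevel sets of the Green function, is close in spirit to (c$_\gamma$). Boundedness does not give continuity, as the example in Section~\ref{ss:cone} shows.

Two ideas in our proof have close precedents. Aguilera, Caffarelli and Spruck \cite{ACS} observed that exterior density improves the monotonicity formula of \cite{ACF}; there and in \cite{MTV} this is used to connect level sets. Growth estimates for disjointly supported subharmonic functions were used to count Martin boundary points in \cite{B,AHL}.
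\end{remark}

\section{Decay estimates for subharmonic functions}\label{s:decay}

In this section we assume only (e). We often use that a continuous nonnegative function which is subharmonic where it is positive is subharmonic.

\subsection{Harmonic replacements and two elementary inequalities}
Let $B\Subset B_1$ be a ball. By (e) and Wiener's criterion, $\Omega\cap B$ is regular for the Dirichlet problem. So every $g\in C(\overline B)$ that vanishes outside $\Omega$ has a \emph{harmonic replacement}, namely the function in $\Sol(B)\cap C(\overline B)$ that equals $g$ on $\partial B$. If $g$ is subharmonic, it lies below its replacement.

Suppose that $z\in\partial\Omega$, $|x-z|\le t$, and that $w\ge0$ is subharmonic in $B_{2t}(x)\subset B_1$ and vanishes outside $\Omega$. Since $B_t(z)\subset B_{2t}(x)$, the mean value inequality gives
\begin{equation}\label{e:mean}
w(x)\le(1-2^{-d}\mu)\sup_{B_{2t}(x)}w.
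\end{equation}

Next, let $D$ be a regular open set contained in a ball of radius $3$. Let $G$ be its Green function, set equal to zero unless both points are in the same component of $D$. It is symmetric, and $G(x,y)\le C_d|x-y|^{1-d}$. If $v$ is positive and harmonic in $D$ and $B_{2t}(y)\subset D$, then Harnack's inequality on $\partial B_t(y)$ and the maximum principle give
\begin{equation}\label{e:green}
v\ge c_d\,t^{d-1}v(y)\,G(\cdot,y)\qquad\text{in }D\setminus B_t(y).
\end{equation}

\subsection{Two functions with disjoint supports}
The threshold $\gamma_*$ comes from the following estimate.

\begin{proposition}[Decay of products]\label{p:product}
Let $z\in\partial\Omega$ and $B_R(z)\subset B_1$. Let $w_1,w_2:B_R(z)\to[0,1]$ be continuous subharmonic functions that vanish outside $\Omega$ and satisfy $w_1w_2=0$. Then
\[
w_1(x)\,w_2(y)\le C(d,\mu)\,(r/R)^{2\gamma_*}\qquad\text{for }x,y\in\overline B_r(z),\quad0<r<R.
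\]
\end{proposition}

The characteristic constant $a(E)$ of an open set $E\subset\partial B_1$ is the nonnegative root of $a(a+d-2)=\lambda_1(E)$, where $\lambda_1$ is the first Dirichlet eigenvalue. Suppose that $E$ has relative measure $s\in(0,1)$. Then $a(E)\ge a_d(s)$ by \cite{Sp}. By \cite{FH}, $a_d(s)$ is nonincreasing in $d$ and is at least $2(1-s)$. Hence
\begin{equation}\label{e:FH}
2(1-s)\le a_d(s)\le a_2(s)=\frac1{2s}.
\end{equation}
To reach the exact exponent we need a convexity property of $a_d$. See \cite{Sa} for a related property of the eigenvalue.

\begin{lemma}\label{l:convex}
There is $k=k(d,\mu)>0$ such that $a_d(s)\ge\gamma_*-k\big(s-\frac{1-\mu}2\big)$ for all $s\in(0,1)$.
\end{lemma}

\begin{proof}
Put $m=d-2$. For $a\ge1$, let $f$ solve
\[
f''+m\cot\theta\,f'+a(a+m)f=0,\qquad f(0)=1,\quad f'(0)=0.
\]
Its first zero $\Theta(a)\le\pi/2$ is the radius of the cap with characteristic constant $a$, and $f'<0$ on $(0,\Theta(a)]$. The angle $\psi=\arctan(-f'/(af))$ runs from $0$ to $\pi/2$ and satisfies
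\[
\psi'=F(\psi,\theta,a):=a+m\cos^2\psi-m\sin\psi\cos\psi\cot\theta .
\]
We claim that $\psi'>0$. This is clear if $m=0$. If $m>0$, then $\psi'(0)=\frac{a+m}{m+1}>0$, and at a first zero of $\psi'$ we would have $\psi''=m\sin\psi\cos\psi/\sin^2\theta>0$, which is impossible. So the inverse function $\theta_a(\psi)$ exists and solves $\theta_a'=1/F(\psi,\theta_a,a)$.

For $\theta\in(0,\pi/2]$, the function $F$ is concave in $(\theta,a)$ and nondecreasing in $\theta$. Let $a=(a_0+a_1)/2$ with $a_0,a_1\ge1$, and $\bar\theta=(\theta_{a_0}+\theta_{a_1})/2$. By concavity, $F(\psi,\bar\theta,a)>0$ and $\bar\theta'\ge1/F(\psi,\bar\theta,a)$. By monotonicity, $\bar\theta'\ge\theta_a'$ wherever $\bar\theta<\theta_a$. Both functions vanish at $0$, so $\bar\theta\ge\theta_a$. Taking $\psi=\pi/2$, we see that $\Theta$ is convex.

The measure of a cap is a convex increasing function of its radius on $(0,\pi/2]$. It is therefore a convex decreasing function of $a\ge1$, and its inverse $a_d$ is convex on $(0,1/2]$. Extend this restriction by $2(1-s)$ for $s\ge1/2$. By \eqref{e:FH} and $a_d(1/2)=1$, the extension is a convex decreasing minorant of $a_d$. A supporting line at $\frac{1-\mu}2$ gives the claim.
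\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:product}]
We take $z$ as the origin. We may assume that $r<R/4$ and $w_1(x)w_2(y)>0$. Put
\[
I_i(t)=\int_{B_t}|\nabla w_i(\xi)|^2|\xi|^{2-d}\,d\xi,\qquad E_i(t)=\{\omega\in\partial B_1:w_i(t\omega)>0\}.
\]
We use the two standard estimates behind the monotonicity formula (see \cite[Section 5]{ACF} and \cite[Chapter 12]{CS}):
\[
I_i(R/2)\le C_d,\qquad tI_i'(t)\ge2a(E_i(t))I_i(t)\quad\text{for a.e. }t\in(r,R).
\]
The sets $E_i(t)$ are nonempty for these $t$ by the maximum principle.

Let $\sigma(t)$ and $\Sigma(t)$ be the fractions of $\partial B_t$ and of $B_t$ that lie outside $\Omega$. The relative measures of $E_1(t)$ and $E_2(t)$ add up to at most $1-\sigma(t)$. So Lemma~\ref{l:convex} gives
\[
a(E_1(t))+a(E_2(t))\ge2\gamma_*+k(\sigma(t)-\mu).
\]
Since $\sigma=\Sigma+t\Sigma'/d$ and $\mu\le\Sigma\le1$, we have $\int_{2r}^{R/2}(\sigma-\mu)\frac{dt}t\ge-1/d$. Integrating the logarithmic derivative of $I_1I_2$, we obtain
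\[
I_1(2r)I_2(2r)\le C(r/R)^{4\gamma_*}.
\]
Finally, $w_i$ vanishes on at least the fraction $\mu$ of $B_{2r}$. By the mean value and Poincar\'e inequalities,
\[
\max_{\overline B_r}w_i^2\le Cr^{-d}\int_{B_{2r}}w_i^2\le Cr^{2-d}\int_{B_{2r}}|\nabla w_i|^2\le CI_i(2r).\qedhere
\]
\end{proof}

\section{H\"older continuity of quotients: proof of Theorem~\ref{t:quant}}\label{s:proof}

The proof has three steps. In Step 1 we estimate a quotient at points where its denominator is not too small. In Step 2 we apply this with the harmonic replacement of $\phi$ as denominator. In Step 3 we show that every positive solution is comparable to this replacement. Note that $\alpha=\gamma_*-\gamma\in(0,1]$ by \eqref{e:range}.

\subsection{Step 1}
The following lemma does not involve $\phi$.

\begin{lemma}\label{l:angle}
Assume {\rm(e)} and $1\le\gamma<\gamma_*$. Let $z\in\partial\Omega$, $B_R(z)\subset B_1$, and $u,h\in\Sol(B_R(z))$ with $|u|\le1$ and $0\le h\le1$. Suppose that, for some $\eta>0$, the sets
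\[
A_r(z):=\{x\in\overline B_r(z):h(x)\ge\eta r^\gamma\},\qquad0<r\le R/2,
\]
are nonempty. Then $q=u/h$ satisfies
\[
|q(x)|\le C,\qquad|q(x)-q(y)|\le Cr^\alpha
\]
for all $x\in A_r(z)$, $y\in A_s(z)$ and $0<s\le r\le R/2$. Here $C=C(d,\mu,\gamma,\eta,R)$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1]$ be chosen below, and put $\vartheta=\arctan(\eps q)$ on $\{h>0\}$. Suppose first that $s\ge r/2$. Let $\bar\vartheta=(\vartheta(x)+\vartheta(y))/2$ and
\[
w=\eps u\cos\bar\vartheta-h\sin\bar\vartheta\in\Sol(B_R(z)).
\]
Then $|w|\le2$, and $w=(\eps^2u^2+h^2)^{1/2}\sin(\vartheta-\bar\vartheta)$ on $\{h>0\}$. In particular $w(x)w(y)\le0$. Proposition~\ref{p:product}, applied to $w_+/2$ and $w_-/2$, gives
\[
h(x)h(y)\sin^2\frac{\vartheta(x)-\vartheta(y)}2\le|w(x)w(y)|\le Cr^{2\gamma_*}.
\]
Since $h(x)h(y)\ge cr^{2\gamma}$ and $|\vartheta|<\pi/2$, it follows that $|\vartheta(x)-\vartheta(y)|\le Cr^\alpha$. For general $s\le r$ we pass through points of $A_{r/2}(z),A_{r/4}(z),\dots$ and sum a geometric series. This gives
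\begin{equation}\label{e:angle}
|\vartheta(x)-\vartheta(y)|\le C_0r^\alpha,
\end{equation}
with $C_0$ independent of $\eps$.

Fix $r_0\le R/2$ with $C_0r_0^\alpha\le\pi/12$, and take $\eps=\min\{1,\eta r_0^\gamma\}$. Then $|\vartheta|\le\pi/4$ on $A_r(z)$ for $r\ge r_0$. By \eqref{e:angle}, $|\vartheta|\le\pi/3$ on all the sets $A_r(z)$. The tangent is Lipschitz on $[-\pi/3,\pi/3]$, so both estimates follow.
\end{proof}

\subsection{Step 2}
For the rest of the section we assume the hypotheses of Theorem~\ref{t:quant}, and constants depend on the quantities listed there. We normalize $\sup_{B_{1/2}}\phi=1$ and let $h$ be the harmonic replacement of $\phi$ in $B_{1/2}$. Then
\begin{equation}\label{e:h}
\kappa\delta^\gamma\le h\le1\qquad\text{in }B_{1/2}.
\end{equation}
For $x\in\Omega\cap B_{1/2}$, let $z_x\in\partial\Omega$ be a point with $|x-z_x|=\delta(x)$. Recall that $\delta(x)\le|x|$.

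\begin{proposition}\label{p:holder}
For every $R\in(0,1/2]$ there is $C_R\ge1$ such that
\[
\|u/h\|_{C^{0,\alpha}(\Omega\cap B_{R/200})}\le C_R\sup_{B_R}|u|\qquad\text{for all }u\in\Sol(B_R).
\]
\end{proposition}

We first show that $h$ is non-degenerate. The iteration is Caffarelli's; see \cite{CS} and \cite[Section 2.1]{MTV}.

\begin{lemma}\label{l:nondeg}
There is $\eta_0>0$ such that $\max_{\overline B_r(x)}h\ge\eta_0r^\gamma$ for all $x\in\overline\Omega\cap B_{1/8}$ and $r\le1/32$.
\end{lemma}

\begin{proof}
By continuity we may assume that $x\in\Omega$. Put $x_0=x$. As long as $x_j\in B_r(x)$, the ball $\overline B_{2\delta(x_j)}(x_j)$ lies in $B_{1/2}$. By \eqref{e:mean}, it contains a point $x_{j+1}$ with $h(x_j)\le(1-2^{-d}\mu)h(x_{j+1})$. Since $h$ is bounded, there is a first $n$ with $x_{n+1}\notin B_r(x)$. By \eqref{e:h},
\[
r\le2\sum_{j=0}^n\delta(x_j)\le2\sum_{j=0}^n\big(h(x_j)/\kappa\big)^{1/\gamma}\le Ch(x_n)^{1/\gamma}.\qedhere
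\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:holder}]
Assume that $|u|\le1$, and put $q=u/h$ and $\eta=6^{-\gamma}\min\{\kappa,\eta_0\}$. Let $x,y\in\Omega\cap B_{R/200}$ with $\delta(y)\le\delta(x)$, and let $t=|x-y|$. By Lemma~\ref{l:nondeg}, we can apply Lemma~\ref{l:angle} in $B_{R/8}(z_x)$ and in $B_{R/8}(z_y)$. Since $x\in A_{\delta(x)}(z_x)$, we get $|q(x)|\le C$.

\smallskip\noindent\textbf{Case 1: $\delta(x)<4t$.} Choose $p\in\overline B_t(x)$ with $h(p)\ge\eta_0t^\gamma$. Then $6t\le R/16$ and $p\in A_{6t}(z_x)\cap A_{6t}(z_y)$. Hence
\[
|q(x)-q(y)|\le|q(x)-q(p)|+|q(p)-q(y)|\le Ct^\alpha.
\]

\noindent\textbf{Case 2: $\delta(x)\ge4t$.} By \eqref{e:h}, $B_{\delta(x)/2}(x)\subset A_{2\delta(x)}(z_x)$. In this ball $h$ is comparable to $h(x)$, by Harnack's inequality. So the harmonic function $w=u-q(x)h$ is bounded there by $C\delta(x)^\alpha h(x)$. Since $w(x)=0$, the interior gradient estimate gives
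\[
|q(y)-q(x)|=\frac{|w(y)|}{h(y)}\le Ct\,\delta(x)^{\alpha-1}\le Ct^\alpha.\qedhere
\]
\end{proof}

\subsection{Step 3}
Let $G$ be the Green function of $\Omega\cap B_{1/2}$.

\begin{lemma}\label{l:pole}
There are constants $t_0,R_1\in(0,1/16]$ and $c>0$, and a point $P\in\partial B_{1/4}$ with $\delta(P)\ge2t_0$, such that $G(\cdot,P)\ge ch$ in $B_{R_1}$.
\end{lemma}

\begin{proof}
Put $\eps=1/(2C_{1/4})$ and $F=\{h\ge\eps\}\cap\partial B_{1/4}$. By \eqref{e:mean},
\[
\sup_{B_t(z)}h\le(1-2^{-d}\mu)\sup_{B_{3t}(z)}h\qquad\text{if }z\in\partial\Omega,\ B_{3t}(z)\subset B_{1/2}.
\]
Iterating, we find a constant $t_0\le1/16$ such that $\delta\ge2t_0$ on $F$. Cover $F$ by balls $B_{t_0}(P_j)$, $j=1,\dots,N$, with $P_j\in F$ and $N\le C$. Comparison with the Green function of $B_{2t_0}(P_j)$ shows that $V=C\sum_jG(\cdot,P_j)$ is at least $1$ on $F$, for a suitable $C$.

Let $W$ be the harmonic replacement of $\min\{h,\eps\}$ in $B_{1/4}$. The maximum principle gives $h\le V+W$ in $B_{1/4}$. Since $0\le W\le\eps$, Proposition~\ref{p:holder} gives $W\le h/2$ in $B_{1/800}$. Hence $V\ge h/2$ there, and in particular $F\ne\emptyset$.

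The functions $G(\cdot,P_j)$ belong to $\Sol(B_{1/8})$ and are bounded there by a constant. By Proposition~\ref{p:holder}, their quotients by $h$ are uniformly H\"older continuous near the origin. As $N\le C$, one of the quotients has limit at least $2c$ at the origin, for a constant $c>0$. This quotient is at least $c$ in $\Omega\cap B_{R_1}$, for a constant $R_1>0$.
\end{proof}

The last argument uses the symmetry of $G$, in the spirit of \cite{A2}, and the usual proof of the Carleson estimate \cite{CFMS}.

\begin{proof}[Proof of Theorem~\ref{t:quant}]
Normalize $v(P)=1$. By \eqref{e:green} with $y=P$ and Lemma~\ref{l:pole},
\begin{equation}\label{e:lower}
v\ge ch\qquad\text{in }B_{R_1}.
\end{equation}
Now take $x\in\Omega\cap B_{R_1}$, apply \eqref{e:green} with $y=x$ and $t=\delta(x)/2$, and evaluate at $P$. With $p=d-1+\gamma$, we get
\[
1\ge c\,\delta(x)^{d-1}v(x)G(x,P)\ge c\,\delta(x)^pv(x).
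\]
Fix $\eps\in(0,1/2)$ with $(1-2\eps)^p>1-2^{-d}\mu$. Let $x$ maximize $(R_1-|x|)^pv(x)$ over $\overline B_{R_1}$, and put $s=R_1-|x|$. If $\delta(x)\le\eps s$, then \eqref{e:mean} gives
\[
v(x)\le(1-2^{-d}\mu)\sup_{B_{2\eps s}(x)}v\le(1-2^{-d}\mu)(1-2\eps)^{-p}v(x)<v(x),
\]
which is absurd. So $\delta(x)>\eps s$, and the maximum $s^pv(x)$ is at most $C\eps^{-p}$. Thus $v\le C$ in $B_R$, where $R=R_1/2$.

Let $\rho=R/200$. By Proposition~\ref{p:holder}, the norms of $u/h$ and $v/h$ in $C^{0,\alpha}(\Omega\cap B_\rho)$ are at most $C\sup_{B_R}|u|$ and $C$, respectively. Together with \eqref{e:lower}, this gives the estimate for $u/v$.
\end{proof}

\section{Sharpness. Proof of Theorem~\ref{t:main}}\label{s:sharp}

It remains to prove (ii) and (iii). We say that an open set $E\subset\R^d$ has \emph{exterior density} $\mu$ if $|B_r(z)\setminus E|\ge\mu|B_r|$ for all $z\in\partial E$ and $r>0$. Slicing balls into discs shows that this property, and likewise (e), passes from a planar set to the cylinder over it.

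\subsection{The threshold}\label{ss:cone}

\begin{lemma}\label{l:cone}
Let $\mu\le1/2$ and $b\in(0,1)$. If the double cone $\mathcal C=\{|x_d|>b|x|\}$ fills at most the fraction $1-\mu$ of $B_1$, then it has exterior density $\mu$.
\end{lemma}

\begin{proof}
The case $z=0$ is the hypothesis, so we may assume $|z|=1$ and $z_d=b$. For $\omega\in\partial B_1$, the integral of $|t|^{d-1}$ over $\{t\in\R:t\omega\in B_r(z)\}$ is a nondecreasing function of $|\omega\cdot z|$. By polar coordinates and the layer cake formula, it suffices to show that the complement of $\mathcal C$ fills at least the fraction $\mu$ of every cap centered at $z$ of radius at most $\pi/2$.

On the parallel at angle $\varphi\in(0,\pi/2]$ from $z$ we have $\omega_d=b\cos\varphi+\sqrt{1-b^2}\,Y\sin\varphi$, where $Y$ is a coordinate of a uniform point of $S^{d-2}$. Put
\[
k=b/\sqrt{1-b^2},\qquad e^{-\sigma}=\tan(\varphi/2),\qquad\Phi(y)=\mathbb P(0<Y\le y).
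\]
The condition $|\omega_d|\le b$ reads $-ke^\sigma\le Y\le ke^{-\sigma}$. So the fraction of the parallel outside $\mathcal C$ is
\[
g(\sigma)=\Phi(ke^\sigma)+\Phi(ke^{-\sigma}),\qquad\sigma\ge0.
\]
If $ke^\sigma\ge1$, then $g\ge1/2\ge\mu$. On the remaining interval, $g=0$ if $d=2$. If $d\ge3$, the density of $Y$ is proportional to $(1-y^2)^{(d-4)/2}$, so on that interval $g'$ has the sign of
\[
2\sigma-(d-4)\sum_{j\ge1}\frac{k^{2j}}j\sinh(2j\sigma).
\]
For $d\le4$ this is positive when $\sigma>0$. For $d\ge5$ it is concave and vanishes at $0$, so it can only change sign from positive to negative. In all cases $\{g\ge\mu\}$ is therefore a half-line in $\sigma$.

Hence, as $\varphi$ increases, $g-\mu$ is first nonnegative and afterwards nonpositive. Its integral over the hemisphere is nonnegative by hypothesis. So its integral over each smaller cap is nonnegative too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(ii)}]
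Let each half of $\mathcal C$ fill the fraction $\frac{1-\mu}2$ of $B_1$, and let $\Omega=\mathcal C\cap B_1$. Then (e) holds by Lemma~\ref{l:cone}. Let $h_1,h_2$ be positive $\gamma_*$-homogeneous harmonic functions in the two halves, vanishing on their boundaries and extended by zero. The function $\phi=h_1+h_2$ is Lipschitz in $B_1$ and subharmonic. For $\gamma\ge\gamma_*$ it satisfies $\phi\ge c|x|^{\gamma_*-1}\delta\ge c\delta^\gamma$. However, $(h_1+2h_2)/\phi$ has no limit at the origin.
\end{proof}

\subsection{The exponent in the plane}\label{ss:exponent}
Our example alternates, over long ranges of scales, between one wide sector and two opposite sectors of half the opening. To join them without losing exterior density we need a junction.

\begin{lemma}\label{l:junction}
For every $\nu\in(0,1/2)$ there is a connected open set $J\subset\R^2$ of class $C^{1,1}$ with exterior density $\nu$, which has the symmetries of an equilateral triangle centered at $0$ and coincides, outside a disc, with the $1$-neighborhood of three rays from $0$.
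\end{lemma}

\begin{proof}
Let $f_n$ be the $C^{1,1}$ function that equals $1$ on $(-\infty,0]$, solves $f_nf_n''=1/n$ until $f_n'=(\frac2n\log f_n)^{1/2}$ reaches $1/\sqrt3$, and is affine afterwards. Outside a disc of some radius $R_n\ge1$, the funnel $\{|x_2|<f_n(x_1)\}$ consists of a half-strip and a sector of opening $\pi/3$. For large $n$, form $J_n$ by replacing the three corners of an equilateral triangle of side $nR_n$ by such funnels.

Let $z_n\in\partial J_n$ and $r_n>0$ be arbitrary. We claim that a subsequence of $(J_n-z_n)/r_n$ converges locally in measure to an open convex set, possibly empty, that does not contain $0$. Such a set fills at most half of $B_1$, so the claim shows that $J=J_n$ works for large $n$.

If $r_n/(nR_n)$ is bounded below along a subsequence, the limit is a triangle or is empty. Otherwise only one funnel is seen in the limit. In its coordinates we may write $z_n=(s_n,f_n(s_n))$, and we put $g_n(s)=f_n(s_n+r_ns)/r_n$. These functions are nondecreasing and uniformly Lipschitz, and $0\le g_ng_n''\le1/n$. If $g_n(0)\to\infty$, the limit is a half-plane. If not, a subsequence of $g_n$ converges to a nondecreasing function $g$ that is affine where it is positive. The limit is then the convex set $\{|x_2+g(0)|<g(x_1)\}$.
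\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(iii)}]
Let $\alpha'>\frac1{1-\mu}-\gamma$. Choose $\nu\in(\mu,1/2)$ and $\gamma'<\gamma$ so that, with $\beta=\frac1{1-\nu}$,
\[
\beta-\gamma'<\alpha'\qquad\text{and}\qquad\gamma'=p\,\frac\beta2+(1-p)\beta\quad\text{for some }p\in(0,1).
\]
This is possible because $\beta/2<1\le\gamma<\beta$.

\smallskip\noindent\emph{Construction.} We use the conformal coordinates $x=e^{-t+i\theta}$. Put $\omega=\pi/\beta$ and
\[
S_b=\{|\theta|<b/2\}\quad(b\le2\omega),\qquad T_b=\big\{\big||\theta|-\pi/2\big|<b/2\big\}\quad(b\le\omega).
\]
These cones have exterior density $\nu$. For $T_b$ this is Lemma~\ref{l:cone}. For $S_b$ it holds because either $S_b$ or its complement is a convex cone.

In the $(t,\theta)$-plane, let $\Gamma$ consist of the ray $\{t\le0,\ \theta=0\}$ and the curves $\theta=\pm\chi(t)$, $t\ge0$. Here $\chi$ is smooth and nondecreasing, $\chi=\sqrt3\,t$ near $0$, and $\chi=\pi/2$ for $t\ge1$. For small $\tau>0$, a \emph{transition} consists of three consecutive pieces:
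\begin{itemize}
\item $S_{b(t)}$, where $b$ decreases from $2\omega$ to $2\tau$;
\item the $\tau$-neighborhood of $\Gamma$ for $-1\le t\le2$, replaced near the vertex of $\Gamma$ by $\tau J$, with $J$ from Lemma~\ref{l:junction};
\item $T_{b(t)}$, where $b$ increases from $2\tau$ to $\omega$.
\end{itemize}
In the first and last pieces, $b$ is smooth, is constant near the endpoints, and satisfies $|b'|\le\tau b$.

Let $E$ coincide with $S_{2\omega}$ for $t\le0$. Then, for $k=1,2,\dots$, append a stretch of $S_{2\omega}$ of $t$-length $pk$, a transition, a stretch of $T_\omega$ of $t$-length $(1-p)k$, and a reversed transition. Put $\Omega=E\cap B_1$. This set is symmetric in $x_2$, and both $\Omega$ and $\Omega^+=\Omega\cap\{x_2>0\}$ are connected.

\smallskip\noindent\emph{Exterior density.} We claim that $E$ has exterior density $\mu$ if $\tau$ is small. If not, there are $\tau_n\to0$ and discs $B_{r_n}(z_n)$, $z_n\in\partial E_n$, in which the bound fails. At least the fraction $\nu>\mu$ of every circle about the origin lies outside $E_n$. So $z_n\ne0$ and $r_n/|z_n|$ is bounded. Pass to a subsequence.

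If $r_n/|z_n|$ has a positive limit, then $E_n/|z_n|$ converges locally in measure either to the empty set, or to some $S_b$ or $T_b$ whose boundary contains $\lim z_n/|z_n|$. If $r_n/|z_n|\to0$, then $(E_n-z_n)/r_n$ converges either to the empty set, or to a half-plane, a strip or a similar copy of $J$, with $0$ on its boundary. All these sets have exterior density $\nu$, a contradiction. From now on $\tau$ is fixed.

\smallskip\noindent\emph{Harmonic functions.} Let $v,w\in\Sol(B_1)$ have the values $\dist(\cdot,\R^2\setminus E)$ and $\frac{x_2}2\dist(\cdot,\R^2\setminus E)$ on $\partial B_1$. Then $v$ is even in $x_2$ and positive in $\Omega$. The function $w$ is odd and positive in $\Omega^+$, and $|w|\le v/2$.

If $f$ is positive and harmonic in a rectangle $(0,\ell)\times(-b/2,b/2)$, comparison with $\sinh(\pi(\ell-t)/b)\cos(\pi\theta/b)$ gives
\[
f(t,0)\ge c\,e^{-\pi t/b}f(1,0)\qquad\text{for }1\le t\le\ell-1.
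\]
For an upper bound, note that $m(t)=\max_\theta v$ is nonincreasing. On a stretch $(0,\ell)$ whose components have width $b$, the maximum principle gives
\[
m(\ell)\le m(t)\le Ce^{-\pi t/b}m(0)+Ce^{-\pi(\ell-t)/b}m(\ell).
\]
Taking $\ell-t$ to be a large constant, we get $m(\ell)\le Ce^{-\pi\ell/b}m(0)$; for short stretches this is trivial.

For $v$ the rates $\pi/b$ are $\beta/2$ and $\beta$ on the two kinds of stretches. For $w$ in $\Omega^+$ the rate is $\beta$ on both. By Harnack's inequality, each transition costs a fixed factor in the lower bounds. Up to the level $t$ there are $O(\sqrt t)$ stretches, each of length $O(\sqrt t)$. Moreover $\partial E\setminus\{0\}$ is uniformly $C^{1,1}$ in the coordinates $(t,\theta)$, so Hopf's lemma applies uniformly. We conclude that, as $x\to0$ and $k\to\infty$,
\[
|x|^{\gamma'+o(1)}\frac{\delta(x)}{|x|}\le v(x)\le|x|^{\gamma'+o(1)},\qquad w(y_k)\ge|y_k|^{\beta+o(1)}.
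\]
Here $y_k$ is the point of the positive $x_2$-axis in the middle of the $k$-th stretch of $T_\omega$.

Since $\gamma'<\gamma$ and $\gamma\ge1$, we have $v\ge c|x|^{\gamma-1}\delta\ge c\delta^\gamma$ in $B_{1/2}$. So $\phi=v$ satisfies (a), (c$_\gamma$) and (d). The function $u=v+w$ is positive in $\Omega$, and
\[
\frac uv(y_k)-\frac uv(-y_k)=\frac{2w(y_k)}{v(y_k)}\ge|y_k|^{\beta-\gamma'+o(1)}.
\]
Thus $u/v$ is not $C^{0,\alpha'}$ in any neighborhood of the origin.
\end{proof}

The points $\pm y_k$ satisfy $\delta(\pm y_k)\ge c|y_k|$ and are joined in $\Omega$ by a curve of length at most $C|y_k|$. Yet every Harnack chain between them must leave the $k$-th stretch, and so has at least $ck$ balls. Hence $\Omega$ is neither uniform nor inner uniform.

\section{Minimal hypotheses. Proof of Theorem~\ref{t:minimal}}\label{s:minimal}

\subsection{The three sufficient sets}\label{ss:sufficient}
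The first set is covered by Theorem~\ref{t:main}. For the other two, let $h\ge\phi$ be the harmonic replacement of $\phi$ in $B_{1/2}$. It is enough to prove that
\begin{equation}\label{e:hopf}
h(x)\ge c\,\delta(x)\qquad\text{for }x\in\Omega\cap B_{1/16}.
\end{equation}
Indeed, Theorem~\ref{t:quant} then applies, with $\gamma=1$, to $(8\Omega)\cap B_1$ and $h(\cdot/8)$. Fix such a point $x$, and write $z=z_x$ and $t=\delta(x)$.

\smallskip\noindent\textbf{Case 1: (d), (e) and (f) hold.} Let $m=\sup_{B_{t/2}(x)}\phi$. The ball $B_{t/2}(x)$ is contained in $\{0<\phi<2m\}\cap B_{2t}(z)$. So (f) gives $m\ge4^{-d}t/\Lambda$. By Harnack's inequality $h(x)\ge cm$, which proves \eqref{e:hopf}.

\smallskip\noindent\textbf{Case 2: (b), (d), (e) and (g) hold.} Replacing $\phi$ and $h$ by $\phi(t\,\cdot)/t$ and $h(t\,\cdot)/t$, we may assume that $t=1$. Let $g$ be the Green function of $\Omega\cap B_3(z)$ with pole $x$. In $B_{1/2}(z)$ the functions
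\[
w_1=(\phi-g)_+,\qquad w_2=(g-h)_+
\]
are subharmonic, vanish outside $\Omega$, and are bounded by $L$ and $C_d$. Since $\phi\le h$, their product is zero.

For $s\in(0,1/4)$, put $x_s=z+s(x-z)$. Comparison with the Green function of $B_1(x)$ gives $g(x_s)\ge c_ds$, and Harnack's inequality gives $h(x_s)\le C_sh(x)$. By (g) there is $y_s\in\overline B_s(z)$ with $h(y_s)\ge\phi(y_s)\ge\eta s$. By (b), $\delta(y_s)\ge\eta s/L$. So \eqref{e:green}, with $v=h$ and $y=y_s$, gives $g(y_s)\le C_sh(x)$. Proposition~\ref{p:product} now yields
\[
\big(\eta s-C_sh(x)\big)_+\big(c_ds-C_sh(x)\big)_+\le w_1(y_s)w_2(x_s)\le Cs^{2\gamma_*},
\]
with $C$ independent of $s$. As $\gamma_*>1$, we can fix $s$ with $Cs^{2\gamma_*}<c_d\eta s^2/4$. This forces $h(x)\ge c(d,L,\mu,\eta)$, which is \eqref{e:hopf}.

\subsection{The remaining sets}
A set of conditions that contains none of the three sufficient ones either omits (d), or omits (e), or is contained in $\{\mathrm{(b),(d),(e)}\}$ or in $\{\mathrm{(d),(e),(g)}\}$.

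In the double cone of Section~\ref{ss:cone}, the function $\phi=\delta$ satisfies all conditions except (d), and $\phi=h_1+h_2$ satisfies (b), (d) and (e). The function $\phi=|x_d|$ satisfies all conditions except (e), and $(2|x_d|+x_d)/|x_d|$ has no limit at the origin. The following proposition treats the last case.

\begin{proposition}
There is a pair $(\Omega,\phi)$ satisfying {\rm(a)}, {\rm(d)}, {\rm(e)} and {\rm(g)}, and there are positive $u,v\in\Sol(B_1)$ such that $u/v$ has no limit at the origin.
\end{proposition}

\begin{proof}
By taking cylinders, we may assume that $d=2$. We will remove small discs outside the quadrant $W=\{x_1>0,\ x_2>0\}$ so that they almost seal it off. The construction depends on a small $\tau>0$. Constants without the subscript $\tau$ are independent of it.

\smallskip\noindent\emph{A subsolution.} Decompose $S=\R^2\setminus\overline W$ into Whitney squares $Q$, with centers $x_Q$ and sides $\ell_Q$, such that $\diam Q\le\dist(Q,W)\le4\diam Q$. We will use that
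\begin{equation}\label{e:whitney}
B_r(z)\text{ contains a square of side }\ge r/60\quad\text{if }\dist(z,\partial W)\le r/2.
\end{equation}
Let $g=|x|^{2/3}\sin\frac23(\theta-\frac\pi2)$ for $\theta\in(\frac\pi2,2\pi)$, let $g=0$ on $\overline W$, and put $f=g^{9/8}$. In $S$ we have $g\approx|x|^{-1/3}\dist(x,W)$ and $|\nabla g|=\frac23|x|^{-1/3}$. Hence, on each square $Q$,
\begin{equation}\label{e:f}
f\approx f(x_Q)\approx\ell_Q\big(\ell_Q/|x_Q|^3\big)^{1/8},\qquad\Delta f=\tfrac9{64}\,f\,|\nabla g|^2/g^2\ge cf(x_Q)\ell_Q^{-2}.
\end{equation}
Let $\zeta\ge0$ be $\log(1/|x|)$ multiplied by a smooth cutoff that is supported in $B_{1/2}$ and equals $1$ near $0$. Then $\Delta\zeta\le C$ as a distribution. By \eqref{e:f}, for a small $c_0>0$ the function
\[
\psi=\Big(f-c_0\sum_Qf(x_Q)\,\zeta\Big(\frac{x-x_Q}{\ell_Q}\Big)\Big)_+
\]
is continuous and subharmonic in $\R^2$. It equals $f$ on each $\partial Q$. It vanishes on $\overline W$ and on the discs $D_Q=\overline B_{\eps\ell_Q}(x_Q)$, for a fixed $\eps\in(0,1/8]$.

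\smallskip\noindent\emph{The domain.} Call $Q$ \emph{active} if $\ell_Q\ge\tau|x_Q|^3$. Let $K$ be the union of $\{0\}$ and the discs $D_Q$ of the active squares. These discs are locally finite away from $0$, so $K$ is closed. Put $\Omega=B_1\setminus K$.

Let $z\in\partial D_Q\cap B_1$ with $Q$ active, and let $480\,\ell_Q\le r\le1$. The square $Q'\subset B_r(z)$ given by \eqref{e:whitney} is active for small $\tau$, because
\[
\tau|x_{Q'}|^3\le\tau(|x_Q|+2r)^3\le4\ell_Q+32\tau r\le r/60.
\]
The same holds for $z=0$ and all $r\le1$. In these cases $D_{Q'}$ gives (e). For $r<480\,\ell_Q$, the disc $D_Q$ itself gives (e). The constant $\mu$ is independent of $\tau$.

Let $u$ and $v$ solve the Dirichlet problem in the connected regular set $B_4\setminus K$, with data $(x_1)_+(x_2)_+$ and $\psi$, and extend them by zero on $K$. They belong to $\Sol(B_1)$ and are positive in $\Omega$. By the maximum principle,
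\[
(x_1)_+(x_2)_+\le u\le8,\qquad\psi\le v\le3.
\]
We take $\phi=v$, so that (a) and (d) hold. By \eqref{e:f}, $v\ge c_\tau\ell_Q$ on the boundary of every active square that meets $B_1$. Applied to $Q'$, this gives (g) when $z=0$ or $r\ge480\,\ell_Q$. For smaller $r$, condition (g) follows from the comparison $v\ge c_\tau\ell_Q\log\frac{|x-x_Q|}{\eps\ell_Q}$ in $Q\setminus D_Q$.

\smallskip\noindent\emph{An upper bound along a sequence.} By \eqref{e:whitney} and \eqref{e:f}, $\max_{\overline B_r}v\ge cr^{3/4}\ge cr$ for $r\le1$. Apply Lemma~\ref{l:angle} to $u/8$ and $v/3$, with $z=0$, $R=1$ and $\gamma=1$. We obtain points $y_j\to0$ with
\begin{equation}\label{e:seq}
u(y_j)/v(y_j)\le C.
\end{equation}

\smallskip\noindent\emph{A lower bound on the diagonal.} Fix $\sigma\in(0,1)$, and let $\tau$ be small in terms of $\sigma$. For $\xi\in\partial W$ with $0<|\xi|<4-\sigma$, put $t=t(\xi)=\tau|\xi|^3$. By \eqref{e:whitney}, $B_{480t}(\xi)$ contains a square $Q$ of side at least $8t$. It is active, since $|x_Q|\le2|\xi|$.

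All active squares within distance $Ct$ of $\xi$ have side comparable to $t$. Join $\xi$ to $\partial Q$ by a segment, going around the boundary of each active square that it crosses. This path has length at most $Ct$ and stays at distance at least $ct$ from $K$. By Harnack's inequality, $v\ge cv(\xi)$ on $\partial B_{\ell_Q/4}(x_Q)$. By Jensen's formula, the mean of $v$ over this circle is $\frac1{2\pi}\log\frac1{4\eps}$ times the mass $\Delta v(D_Q)$. Therefore
\[
v(\xi)\le C\,\Delta v\big(B_{480t(\xi)}(\xi)\big).
\]
We divide by $t(\xi)$ and integrate. For fixed $y$, the integral of $1/t(\xi)$ over $\{\xi\in\partial W\cap B_4:|\xi-y|<480t(\xi)\}$ is at most $C$. So Fubini's theorem and $0\le v\le3$ give
\[
\int_{\partial W\cap B_{4-\sigma}}\frac{v(\xi)}{\tau|\xi|^3}\,d\mathcal H^1\le C\,\Delta v(B_{4-\sigma/2})\le C_\sigma.
\]
It follows that $m_\tau:=\int_{\partial W\cap B_4}v(\xi)|\xi|^{-3}\,d\mathcal H^1\le C_\sigma\tau+C\sigma$. Hence $m_\tau\to0$ as $\tau\to0$.

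The Poisson kernel of $W$ at the point $se^{i\pi/4}$ is
\[
\frac{2s^2|\xi|}{\pi(s^4+|\xi|^4)}\le s^2|\xi|^{-3}.
\]
Since $v$ is harmonic in $W\cap B_4$ and vanishes on $W\cap\partial B_4$, we get $v(se^{i\pi/4})\le m_\tau s^2$. On the other hand, $u(se^{i\pi/4})\ge s^2/2$. So $u/v\ge1/(2m_\tau)$ on the diagonal of $W$. For small $\tau$, this and \eqref{e:seq} show that $u/v$ has no limit at $0$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Vectorial minimizers without a sign condition}
Let $U:B_1\to\R^k$ minimize $\int|\nabla U|^2+|\Omega_U|$ for its boundary values, where $\Omega_U=\{|U|>0\}$. In \cite[Section 5.1]{MTV}, condition (c) is verified when one component of $U$ is positive in $\Omega_U$. For general $U$, the set $\Omega_U$ is NTA near points of density $1/2$ by \cite{MaTV}. Theorem~\ref{t:minimal} also covers the one-phase singular points.

\begin{proposition}
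If $x_0\in\partial\Omega_U\cap B_1$ and the Lebesgue density of $\Omega_U$ at $x_0$ is less than $1$, then $\Omega_U$ satisfies the Boundary Harnack Principle in a ball centered at $x_0$.
\end{proposition}

\begin{proof}
The function $|U|$ is subharmonic, and it satisfies (b) and (g) near $x_0$ by \cite[Section 2.1]{MaTV}. It remains to check (e). By \cite[Section 2.4]{MaTV}, for $z\in\partial\Omega_U$ the Weiss energy
\[
\mathcal W(z,r)=r^{-d}\Big(\int_{B_r(z)}|\nabla U|^2+|\Omega_U\cap B_r(z)|\Big)-r^{-d-1}\int_{\partial B_r(z)}|U|^2
\]
is nondecreasing in $r$, and its limit at $0$ is $|B_1|$ times the density of $\Omega_U$ at $z$. By continuity in $z$, there are $\sigma,r_0>0$ such that $\mathcal W(z,r)\le|B_1|-\sigma$ for $r\le r_0$ and all $z\in\partial\Omega_U$ near $x_0$.

Suppose that $r_n^{-d}|B_{r_n}(z_n)\setminus\Omega_U|\to0$ along a sequence of such points and radii. A subsequence of $U_n=U(z_n+r_n\,\cdot)/r_n$ converges uniformly and weakly in $H^1(B_1)$ to some $V$ with $V(0)=0$. Let $H_n$ be the harmonic function in $B_1$ with the trace of $U_n$. Minimality gives
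\[
\int_{B_1}|\nabla(U_n-H_n)|^2\le|B_1\cap\{U_n=0\}|\to0.
\]
So $V$ is harmonic, and $\int_{B_1}|\nabla V|^2\ge\int_{\partial B_1}|V|^2$ because $V(0)=0$. This gives $\liminf\mathcal W(z_n,r_n)\ge|B_1|$, a contradiction.
\end{proof}

\subsection{Inward minimizers}
Let $\lambda>0$. Suppose that $\phi\in H^1(B_1)$ is continuous and nonnegative, and minimizes $\int|\nabla w|^2+\lambda|\{w>0\}|$ among the functions $0\le w\le\phi$ with the same trace. In \cite[Section 5.2]{MTV} the Boundary Harnack Principle in $\Omega=\{\phi>0\}$ is obtained by assuming outward minimality as well, which provides both (b) and (e).

It is enough to assume (e). Indeed, $\phi$ is subharmonic, and $\sup_{B_r(x)}\phi\ge c\sqrt\lambda\,r$ whenever $x\in\Omega$ and $B_r(x)\subset B_1$. This is \cite[Lemma 3.4]{AC}, whose proof uses only smaller competitors. Taking $r=\delta(x)/2$ and applying Harnack's inequality to the harmonic replacement of $\phi$, we obtain \eqref{e:hopf}. The Boundary Harnack Principle then follows as in Section~\ref{ss:sufficient}, with exponent $\gamma_*-1$.

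\end{document}
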